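\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=0.9in,bottom=0.9in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bs}{Bs}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Bun}{\mathfrak{B}un}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
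\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}

\title{Base loci of generalized theta linear systems in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension of the base locus of the $k$-th power of the determinant line bundle on the moduli space of semistable bundles of rank $r$ and trivial determinant on a curve of genus $g\geqslant 2$. For every curve, and for all but seven pairs $(g,k)$, we prove that its codimension is an affine linear function of $r$ for large $r$. We express this function through invariants that do not involve $r$, and describe the components of maximal dimension. For the seven remaining pairs we prove that the codimension has exact order $r$.

The main step is a structure theorem for loci whose codimension is at most a certain multiple of $r$. Its proof uses the jets of a map from a varying stable bundle of rank $k$.
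\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $C$ be a smooth connected complex projective curve of genus $g\geqslant2$. Let $\SU_C(r)$ be the moduli space of semistable bundles of rank $r$ with trivial determinant, and $\cL$ the ample generator of its Picard group. Raynaud \cite{Ray} discovered that $|\cL|$ can have base points, and Popa \cite{Po} extended this to higher powers of $\cL$. The base locus is the main obstacle to understanding the rational maps given by generalized theta functions (see the survey \cite{Bea}).

Its most basic invariant is its dimension. Lower bounds come from constructions of base points \cite{Ar,Sch,He}. An upper bound has to account for all base points, and these have been classified only in very small rank. In this paper we prove an upper bound that matches the constructions exactly when the level $k$ is fixed and the rank is large.

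\subsection{Absorbing bundles}
Fix $k\geqslant1$. We call a vector bundle $P$ on $C$ \textit{absorbing} if
$$\Hom(F,P)\neq0\quad\text{for every stable bundle $F$ of rank $k$ and degree $0$},$$
and \textit{minimal absorbing} if, in addition, no proper subsheaf of $P$ is absorbing.

Let $U_r$ be the moduli space of semistable bundles of rank $r$ and slope $g-1$, and let $B_r\subset U_r$ be the absorbing locus. By strange duality (see \S\ref{sec:setup}),
$$\codim\big(\Bs|\cL^k|,\ \SU_C(r)\big)=\codim(B_r,U_r).$$
We attach four integers to the pair $(C,k)$.
\begin{itemize}
\item $d_*$ is the least degree of a minimal absorbing bundle $I$ with $\mu_{\max}(I)<g-1$.
\item $\delta_*$ is the dimension of the stack of such bundles of degree $d_*$.
\item $r_*$ is the least rank in which $|\cL^k|$ has a base point.
\item $c_*$ is the codimension of the base locus in rank $r_*$.
\end{itemize}
They are well defined by Lemma \ref{lem:S} and Proposition \ref{prop:examples}. Put
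\begin{equation}\label{eq:constants}
\kappa:=\min\{d_*,\ 2(g-1)r_*\},\qquad D:=k^2(g-1)+1,\qquad \tau:=2^D/k.
\end{equation}

\subsection{The dimension formula}
We call the pair $(g,k)$ \textit{exceptional} if $k=1$ and $g\leqslant6$, or if $g=2$ and $k\in\{2,3\}$. There are seven such pairs. Write $E':=E^\vee\otimes\omega_C$ for the Serre dual of a bundle $E$.

\begin{theorem}\emph{(Theorem \ref{thm:formula}, Proposition \ref{prop:examples})}\label{intro:main}
Assume that $(g,k)$ is not exceptional. For every curve $C$ of genus $g$ and all sufficiently large $r$,
\begin{equation}\label{eq:main}
\codim\big(\Bs|\cL^k|,\ \SU_C(r)\big)=\min\big\{\,d_*r-\delta_*,\ \ 2(g-1)r_*(r-r_*)+c_*-1\,\big\}.
\end{equation}
A general point $E$ of a component of $B_r$ of maximal dimension has one of the following forms.
\begin{enumerate}
\item $E$ is stable, and $E$ or $E'$ contains a minimal absorbing subsheaf of degree $d_*$.
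\item $E=E_1\oplus E_2$ with $E_1\in B_{r_*}$.
\end{enumerate}
\end{theorem}

In particular, the theorem covers the locus of bundles without theta divisor ($k=1$) on every curve of genus at least $7$. In that case the slope satisfies $g\leqslant\kappa\leqslant2(g-1)(g+2)$.

For the exceptional pairs we obtain only the order of growth.

\begin{theorem}\emph{(Theorem \ref{thm:formula})}\label{intro:order}
For every curve of genus $g\geqslant2$ and every $k\geqslant1$,
$$0<\min\{\kappa,\tau\}\leqslant\liminf_{r\to\infty}\frac{\codim B_r}{r}\leqslant\limsup_{r\to\infty}\frac{\codim B_r}{r}\leqslant\kappa.$$
\end{theorem}

We do not prove \eqref{eq:main} for the exceptional pairs. We also do not evaluate the four integers in \eqref{eq:main} for particular curves, nor give an explicit rank from which the formula holds.

\subsection{Loci of linear codimension}
Both results rest on the following theorem, which needs no stability assumption. Let $\Bun_r$ be the stack of all bundles of rank $r$ and slope $g-1$.

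\begin{theorem}\emph{(Theorem \ref{thm:structure})}\label{intro:structure}
Let $0<\lambda<\tau$. There is an integer $\rho_0$ such that the following holds for all large $r$. Let $\fY\subset\Bun_r$ be an irreducible substack of codimension at most $\lambda r$ that consists of absorbing bundles. Then, for general $E\in\fY$, either $E$ or $E'$ contains an absorbing subsheaf of rank at most $\rho_0$.
\end{theorem}

To prove it, we let $F_z$ vary in the $D$-dimensional moduli space of stable bundles of rank $k$ and degree $0$, and choose nonzero maps
$$s(z):F_z\to E,\qquad t(z):E\to F_z\otimes\omega_C.$$
The Higgs fields $s(z)t(z)$ are conormal to $\fY$. If the images of $s$ span a subsheaf of large rank, then a relation among the derivatives of $s$ produces a subsheaf of $E$ of large degree. A dimension count shows that this cannot happen before the derivatives nearly fill $E$. So the derivatives of $s$, and likewise those of $t$, are independent up to order about $(D!\,r/k)^{1/D}$. The derivatives of $s(z)t(z)$ are then independent up to twice that order, which gives about $2^Dr/k$ conormal vectors.

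\subsection{Connections to other works}
Base points have been constructed by Raynaud \cite{Ray}, Popa \cite{Po}, Arcara \cite{Ar}, Schneider \cite{Sch} and Pauly \cite{Pa1}. Hein \cite{He} characterized them by the existence of a nonzero map from a Raynaud bundle whose rank grows with $r$. Pauly \cite{Pa2} determined the base locus for $g=2$, $r=4$, $k=1$. In the range opposite to ours, the preprint \cite{Lin} proves global generation when $r<2k$.

The closest earlier work is \cite{Sch}, where large families of base points are obtained from stable bundles containing a fixed Raynaud bundle. Proposition \ref{prop:induced} carries out that idea for minimal absorbing bundles. The new ingredient is the converse, Theorem \ref{intro:structure}.

Several tools in its proof are classical. The conormal vectors come from first order Brill--Noether theory, as in \cite{Ray,GL}. For $k=1$, the jet bundles of \S\ref{sec:jets} are twists of restrictions of the unipotent bundles that Mukai \cite{Mu} attaches to fat points of the Jacobian. The factor $2^D$ comes from the usual count of leading monomials of products.

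\section{Absorbing bundles and stacks of subsheaves}

In this section, we fix notation and collect some elementary estimates.

\subsection{Set-up}\label{sec:setup}

\begin{setting}
The curve $C$ and the level $k$ are fixed, and $D,\tau$ are as in \eqref{eq:constants}. The degree of a coherent sheaf includes the length of its torsion. Dimensions of $\Hom$ and $\Ext^1$ are written $\hom$ and $\ext^1$. Substacks are locally closed, reduced and of finite type. The empty set has infinite codimension.
\end{setting}

The Riemann--Roch formula reads
$$\chi(P,Q)=\rk P\deg Q-\rk Q\deg P-(g-1)\rk P\rk Q.$$
For $E$ of rank $r$ and degree $r(g-1)$ it gives
\begin{equation}\label{eq:RR}
\chi(P,E)=-r\deg P.
\end{equation}

By semicontinuity, being absorbing is a closed condition, and it suffices to test it on a nonempty open set of stable bundles $F$, in either the Zariski or the analytic topology. By \eqref{eq:RR}, a semistable bundle of slope $g-1$ is absorbing if and only if one of its Jordan--H\"older factors is. So $B_r$ is a well defined closed subset of $U_r$.

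We use strange duality in the following form \cite{Bel,MO}. For every smooth curve, $H^0(\SU_C(r),\cL^k)$ is spanned by the theta sections attached to semistable bundles $G$ of rank $k$ and slope $g-1$. The section attached to $G$ vanishes at $E_0$ if and only if $H^0(E_0\otimes G)\neq0$.

Tensoring by a line bundle of degree $g-1$ therefore identifies $\Bs|\cL^k|$ with the intersection of $B_r$ and a fibre of the determinant. Since $B_r$ is invariant under $\Pic^0(C)$, the two loci have the same codimension.

\subsection{Two lemmas on slopes}

\begin{lemma}\label{lem:cliff}
Let $H$ be a semistable bundle of degree $0$ and rank at most $k$. Let $G$ be a quotient sheaf of a semistable bundle of degree $0$. Then $\hom(H,G)\leqslant k(\deg G+\rk G)$.
\end{lemma}

\begin{proof}
A semistable bundle of slope $\mu\geqslant0$ has no sections after twisting down by $\lfloor\mu\rfloor+1$ points, so it satisfies $h^0\leqslant\deg+\rk$. Torsion sheaves satisfy the same inequality. The sheaf $H^\vee\otimes G$ is an iterated extension of sheaves of these two kinds.
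\end{proof}

\begin{lemma}\label{lem:mod}
Let $\mu$ be an integer, and $P$ a bundle with $\mu_{\max}(P)\leqslant\mu$ and $\mu(P)<\mu$. For every $x\in C$ there is a bundle $P_1\supset P$ with $P_1/P\cong\mathbb C_x$ and $\mu_{\max}(P_1)\leqslant\mu$. In particular, $P$ embeds in a semistable bundle of slope $\mu$ and the same rank.
\end{lemma}

\begin{proof}
The sum $P_0$ of all subsheaves of slope $\mu$ is a proper subbundle of $P$. Let $P_1$ be the elementary modification along a line of $P_x$ not contained in $(P_0)_x$. Then $P_0$ is saturated in $P_1$. A subsheaf of $P_1$ of slope greater than $\mu$ would meet $P$ in a subsheaf of slope $\mu$. It would then lie in $P_0$, which is impossible.
\end{proof}

\subsection{Stacks of embeddings}

\begin{lemma}\label{lem:emb}
Let $P$ be a bundle of degree $d$. The stack of injections $P\hookrightarrow E$, with $E$ a coherent sheaf of rank $r$ and degree $r(g-1)$, is empty or irreducible of dimension $r^2(g-1)-rd$.

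Consequently, if $P$ varies in a family of dimension $\delta$, the locus in $\Bun_r$ of bundles that contain a member of the family has codimension at least $rd-\delta$.
\end{lemma}

\begin{proof}
The stack of coherent sheaves $Q$ on $C$ of given rank and degree is smooth and irreducible of dimension $-\chi(Q,Q)$. Over it, the extensions of $Q$ by $P$ form a vector bundle stack of relative dimension $-\chi(Q,P)$. The total dimension is $-\chi(Q,E)=-\chi(E,E)+\chi(P,E)$, and we apply \eqref{eq:RR}. The last assertion follows since $\dim\Bun_r=r^2(g-1)$.
\end{proof}

\section{Jets of maps from stable bundles}\label{sec:jets}

In this section, we show that relations among the derivatives of a family of maps $F_z\to E$ produce subsheaves of $E$ of large degree.

\subsection{Jet bundles}
Fix a smooth irreducible variety $\Omega$, \'etale over the moduli space of stable bundles of rank $k$ and degree $0$. We choose it so that it carries a universal bundle $\cF$ and \'etale coordinates $z_1,\dots,z_D$.

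Let $z_0\in\Omega$, and put $F:=\cF_{z_0}$ and $T:=T_{z_0}\Omega$. The Kodaira--Spencer map identifies $T$ with $\Ext^1(F,F)$. Let $t_i=\partial/\partial z_i$ be the coordinate basis of $T$. We view $S^j:=\Sym^jT$ as a space of polynomials in the $t_i$.

Let $\Delta_j$ be the $j$-th infinitesimal neighbourhood of $z_0$, and define
$$\cJ_j:=\big(p_{C*}(\cF^\vee|_{C\times\Delta_j})\big)^\vee.$$
These bundles form an increasing chain with
$$\cJ_j/\cJ_{j-1}\cong S^j\otimes F,\qquad \rk\cJ_j=k\binom{D+j}{D}.$$
In particular they are semistable of degree $0$.

For $j\geqslant1$, consider the extension $\cJ_j/\cJ_{j-2}$ of $S^j\otimes F$ by $S^{j-1}\otimes F$. By the Leibniz rule for the transition functions of $\cF$, its pullback along $\sigma\in S^j$ has class
\begin{equation}\label{eq:polar}
\pm\sum_i\frac{\partial\sigma}{\partial t_i}\otimes t_i\ \in\ S^{j-1}\otimes\Ext^1(F,F).
\end{equation}
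This is nonzero for $\sigma\neq0$. Hence
\begin{equation}\label{eq:socle}
\hom(F,\cJ_j)=1\quad\text{for all }j\geqslant0.
\end{equation}

Now let $E$ be an absorbing bundle of any slope. Over a dense open subset of $\Omega$, choose an algebraic family of nonzero maps $s(z):\cF_z\to E$. Its restriction to $\Delta_j$ defines a map $\cJ_j\to E$. In a local trivialization of $\cF$, this map is given by the derivatives of $s$ of order at most $j$ at $z_0$.

We always take $z_0$ very general, so that each of these maps has the largest rank that it attains on $\Omega$. Let $E_j\subset E$ be the image, put $E_{-1}=0$, and define
$$I_s:=\bigcup_jE_j,\qquad w(s):=\min\{j\mid \cJ_j\to E\text{ is not injective}\}.$$

\begin{lemma}\label{lem:Is}
The subsheaf $I_s$ is absorbing, and $\mu_{\min}(I_s)>0$.
\end{lemma}

\begin{proof}
The family of maps $\cF_z\to E/I_s$ vanishes to infinite order at $z_0$, hence near $z_0$. So $s(z)$ factors through $I_s$, and $I_s$ is absorbing. Since the jets of $s$ generate $I_s$, every nonzero quotient bundle of $I_s$ is absorbing too.

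As $I_s$ is a quotient of some $\cJ_j$, we have $\mu_{\min}(I_s)\geqslant0$. A semistable bundle of degree $0$ has only finitely many Jordan--H\"older factors, so it is not absorbing. The inequality is therefore strict.
\end{proof}

\subsection{Symbols of relations}
Let $W$ be a finite dimensional vector space and $\cK\subset W\otimes F$ a subsheaf. Let $A(\cK)$ be the largest and $B(\cK)$ the smallest subspace of $W$ such that
$$A(\cK)\otimes F\subset\cK\subset B(\cK)\otimes F.$$

\begin{lemma}\label{lem:AB}
Put $c_0:=3k^4g$ and $e:=-\deg\cK$. Then $e\geqslant0$ and $\dim B(\cK)-\dim A(\cK)\leqslant c_0e$.
\end{lemma}

\begin{proof}
We have $e\geqslant0$ by semistability. Let $V:=B(\cK)/A(\cK)$ and $N:=(B(\cK)\otimes F)/\cK$. Then $N$ is a quotient of $V\otimes F$ of degree $e$. By the definitions, and since $F$ is simple, $V\subset\Hom(F,N)$ and $\Hom(N,F)=0$.

Choose a maximal subspace $V_0\subset V$ for which $V_0\otimes F\to N$ is injective, and let $Q$ be the cokernel. Adding the remaining basis vectors one at a time filters $Q$ by quotients of $F$ by nonzero subsheaves. As $F$ is stable, each of these is zero or has positive degree. Since $\deg Q=e$, we get $\rk Q\leqslant ke$.

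The vanishing of $\Hom(N,F)$ gives $\Hom(Q,F)=0$ and $V_0^\vee\subset\Ext^1(Q,F)$. Thus
$$\dim V_0\leqslant-\chi(Q,F)=ke+k(g-1)\rk Q\leqslant k^2ge,$$
and $\rk N\leqslant k^3ge+ke$. By Lemma \ref{lem:cliff}, $\dim V\leqslant k(e+\rk N)\leqslant c_0e$.
\end{proof}

We apply this to the kernel $\cK_j$ of the surjection $S^j\otimes F\to E_j/E_{j-1}$. Write
$$A_j:=A(\cK_j),\qquad \widehat A_j:=B(\cK_j),\qquad e_j:=-\deg\cK_j.$$
Then $\deg E_j=e_0+\dots+e_j$, and $w(s)$ is the least $j$ with $\widehat A_j\neq0$. Also $A_0=0$, because $s(z_0)\neq0$.

\begin{lemma}\label{lem:symbols}
For $j\geqslant1$ and $1\leqslant i\leqslant D$, we have
$$t_i\,\widehat A_{j-1}\subset\widehat A_j,\qquad \frac{\partial}{\partial t_i}A_j\subset\widehat A_{j-1}.$$
If $A_j=S^j$, then $\rk I_s=\rk E_j$.
\end{lemma}

\begin{proof}
Let $x\in C$ be general, and trivialize $\cF$ near $(x,z_0)$. The matrix of derivatives $(\partial^ps(x,z))_{|p|\leqslant j-1}$ has constant rank for $z$ near $z_0$. So every element of its kernel at $z_0$ extends to a holomorphic family of relations
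$$\sum_{|p|\leqslant j-1}\partial^ps(x,z)\,v_p(z)=0,\qquad v_p(z)\in\mathbb C^k.$$
Differentiating in $z_i$ and taking the terms of top order gives $t_i\,\cK_{j-1}|_x\subset\cK_j|_x$. The space $B(\cK)$ depends only on the general fibres of $\cK$, so the first inclusion follows. If $A_j=S^j$, the same relation shows that $E_l/E_{l-1}$ is torsion for all $l\geqslant j$. This proves the last assertion.

For the second inclusion, use the map of extensions $\cJ_j/\cJ_{j-2}\to E_j/E_{j-2}$. If $\sigma\in A_j$, then $\sigma\otimes F$ maps to zero in $E_j/E_{j-1}$. Hence the class \eqref{eq:polar} maps to zero in $\Ext^1(F,E_{j-1}/E_{j-2})$. Push it forward along the surjection
$$E_{j-1}/E_{j-2}\to(S^{j-1}/\widehat A_{j-1})\otimes F.$$
Since the $t_i$ form a basis of $\Ext^1(F,F)$, every $\partial\sigma/\partial t_i$ lies in $\widehat A_{j-1}$.
\end{proof}

\begin{corollary}\label{cor:recursion}
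With $\widehat A_{-1}:=0$, the following hold for $j\geqslant0$.
\begin{enumerate}
\item $\dim A_j\leqslant D\dim\widehat A_{j-1}$ and $\dim\widehat A_j\leqslant D\dim\widehat A_{j-1}+c_0e_j$.
\item If $j\geqslant w(s)$ and $e_j=0$, then $A_j=S^j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Euler's identity and Lemma \ref{lem:symbols} give $A_j\subset T\cdot\widehat A_{j-1}$. Together with Lemma \ref{lem:AB} this proves (1).

In case (2), $A_j=\widehat A_j$ by Lemma \ref{lem:AB}. By Lemma \ref{lem:symbols} this space is nonzero and stable under all the operators $t_l\,\partial/\partial t_i$. As $S^j$ is an irreducible $\mathfrak{gl}(T)$-module, $A_j=S^j$.
\end{proof}

\subsection{Subsheaves of large degree}
Order the monomials of each $S^j$. This refines the chain $(\cJ_j)$ to a chain of bundles whose successive quotients are all isomorphic to $F$. We call its members \textit{truncated jet bundles}. As $z_0$ varies, they form countably many algebraic families over $\Omega$.

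\begin{prop}\label{prop:dichotomy}
For every integer $K\geqslant1$ there are constants $\rho(K)$ and $C(K)$, independent of $E$ and $s$, with the following property. If $\rk I_s>\rho(K)$, there is a truncated jet bundle $\cJ\subset\cJ_{w(s)+K}$ such that the image $G$ and the kernel $R$ of $\cJ\to E$ satisfy
\begin{equation}\label{eq:good}
\deg G>K,\qquad \hom(R,G)\leqslant\big(\rk G+C(K)\big)\deg G.
\end{equation}
\end{prop}

\begin{proof}
Write $w=w(s)$, and set
$$\beta:=c_0K(1+D+\dots+D^K),\qquad \rho(K):=k\binom{D+\beta}{D}.$$
Let $n\leqslant\infty$ be the least index with $\deg E_n>K$. By Corollary \ref{cor:recursion}(1),
\begin{equation}\label{eq:beta}
\dim\widehat A_j\leqslant\beta\quad\text{whenever }j<n\text{ and }j\leqslant w+K.
\end{equation}

\textit{Step 1: $n\leqslant w+K$.} Otherwise $e_w+\dots+e_{w+K}\leqslant K$, so $e_j=0$ for some $j\in[w,w+K]$. Then $A_j=S^j$ by Corollary \ref{cor:recursion}(2). Since $D\geqslant2$, \eqref{eq:beta} gives $j<\dim S^j\leqslant\beta$. By Lemma \ref{lem:symbols}, $\rk I_s=\rk E_j\leqslant\rho(K)$, contrary to the assumption.

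\textit{Step 2: the choice of $\cJ$.} Let $\cJ$ be the first truncated jet bundle whose image $G$ has degree $d>K$. Then $\cJ_{n-1}\subsetneq\cJ\subset\cJ_n$. The refined chain induces a filtration of $R$ with graded pieces $R_i\subset F$, and a filtration of $G$ with graded pieces $F/R_i$. Put $d_i:=-\deg R_i\geqslant0$, so that $\sum_id_i=d$.

We bound the number of nonzero $R_i$. Those in a level $j<n$ are the graded pieces of $\cK_j\subset\widehat A_j\otimes F$, so there are at most $\dim\widehat A_j$ of them. In level $n$, let $W\subset S^n$ be spanned by the monomials used in $\cJ$, except the last one. By the minimality of $\cJ$, the sheaf $\cK:=\cK_n\cap(W\otimes F)$ has degree at least $-K$. Moreover $A(\cK)\subset A_n$, and $\dim A_n\leqslant D\beta$. By Lemma \ref{lem:AB}, $\dim B(\cK)\leqslant D\beta+c_0K$. The total number of nonzero $R_i$ is therefore at most
$$m:=K\beta+D\beta+c_0K+1.$$

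\textit{Step 3: the bound on $\hom(R,G)$.} We have $\hom(R,G)\leqslant\sum_i\hom(R_i,G)$, and we estimate each term.

Suppose that $R_i=F$. By \eqref{eq:socle} and Riemann--Roch,
$$\hom(F,G)\leqslant\hom(F,\cJ)+\sum_{R_l\neq0}\ext^1(F,R_l)\leqslant1+kd+m\big(1+k^2(g-1)\big).$$

Suppose that $0\neq R_i\neq F$, so that $d_i>0$. By Lemma \ref{lem:mod}, $R_i$ has colength $d_i$ in a semistable bundle $H$ of degree $0$. When $\rk H=k$, choose the points of modification so that $\det H\not\cong\det F$. In every case $\Hom(H,F)=0$. Applying Lemma \ref{lem:cliff} to the graded pieces of $G$, we obtain
$$\hom(R_i,G)\leqslant\ext^1(H/R_i,G)+\sum_{R_l\neq0}\hom(H,F/R_l)\leqslant d_i\rk G+kd+mk^2.$$

There are at most $m$ nonzero terms, and $d\geqslant1$. Summing them gives \eqref{eq:good} with $C(K):=m(1+k+mk^2g)$.
\end{proof}

\section{Loci of linear codimension}

In this section, we prove Theorem \ref{intro:structure}. Throughout, $\fY\subset\Bun_r$ is an irreducible substack of codimension $c$ consisting of absorbing bundles.

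For $E\in\fY$ we have $\chi(\cF_z,E)=0$ by \eqref{eq:RR}, so Serre duality gives
$$\hom(\cF_z^\vee,E')=\hom(E,\cF_z\otimes\omega_C)=\hom(\cF_z,E)>0.$$
Thus $E'$ is absorbing as well. Besides $s$, we choose a family of nonzero maps $t(z):E\to\cF_z\otimes\omega_C$ over a dense open subset of $\Omega$. Viewing $t$ as a family $\cF_z^\vee\to E'$, we apply \S\ref{sec:jets} to $\cF^\vee$ and obtain $I_t\subset E'$ and $w(t)$. We use the same very general point $z_0$ for $s$ and $t$.

\subsection{The order of the first relation}

\begin{prop}\label{prop:long}
Let $K\geqslant1$, and let $E\in\fY$ be very general. If $\rk I_s>\rho(K)$, then
$$k\binom{D+w(s)+K}{D}\ \geqslant\ r-C(K)-\frac{c+D}{K}.$$
The same statement holds for $t$.
\end{prop}

\begin{proof}
Fix one family of truncated jet bundles over $\Omega$, and integers $\rho$ and $d>K$. In its relative Quot scheme, consider the locally free quotients $G$ of rank $\rho$ and degree $d$ that satisfy \eqref{eq:good}. The relative tangent space at $G$ is $\Hom(R,G)$. So these quotients form an open subset of dimension at most $D+(\rho+C(K))d$. By Lemma \ref{lem:emb}, the bundles that contain one of them form a locus in $\Bun_r$ of codimension at least
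$$\big(r-\rho-C(K)\big)d-D.$$

There are countably many such loci, and a very general $E\in\fY$ lies in none whose codimension exceeds $c$. Hence the subsheaf $G$ given by Proposition \ref{prop:dichotomy} satisfies
$$\big(r-\rk G-C(K)\big)\deg G\leqslant c+D.$$
We conclude from $\deg G>K$ and $\rk G\leqslant\rk\cJ_{w(s)+K}$. For $t$, apply the same argument to the image of $\fY$ under $E\mapsto E'$.
\end{proof}

\subsection{Conormal vectors}

\begin{prop}\label{prop:conormal}
Let $E\in\fY$ be general. If $w(s),w(t)\geqslant1$, then
$$c\ \geqslant\ \binom{D+w(s)+w(t)-2}{D}.$$
\end{prop}

\begin{proof}
We may assume that $\fY$ is smooth at $E$. Its tangent vectors then form a subspace of codimension $c$ in $\Ext^1(E,E)$. For general $z$, the function $\hom(\cF_z,-)$ is constant on $\fY$ near $E$. So $s(z)$ extends along every tangent vector $\xi$ of $\fY$, that is, $\xi\circ s(z)=0$ in $\Ext^1(\cF_z,E)$. It follows that
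$$\psi(z):=(s(z)\otimes1)\circ t(z)\in\Hom(E,E\otimes\omega_C)=\Ext^1(E,E)^\vee$$
annihilates $\xi$. Thus the $\psi(z)$ span a space of dimension at most $c$.

Fix a general $x\in C$, and trivialize $\omega_C$ at $x$ and $\cF$ near $(x,z_0)$. The matrix coefficients of $\psi(z)$ at $x$ are the functions
$$f_{\ell,v}(z):=\big\langle\,\ell\circ s(x,z),\ t(x,z)v\,\big\rangle,\qquad \ell\in E_x^\vee,\ v\in E_x.$$
By the previous paragraph, they span a space of functions of dimension at most $c$.

Centre the coordinates at $z_0$, and choose $a\in F_x^\vee$ and $b\in F_x$ with $\langle a,b\rangle=1$. The map $\cJ_{w(s)-1}\to E$ is injective on the fibre at $x$. Dually, the functions $\ell\circ s(x,z)$ realize all $F_x^\vee$-valued jets of order $w(s)-1$. So for $|p|<w(s)$ there is $\ell$ with
$$\ell\circ s(x,z)=z^pa+O(|z|^{|p|+1}).$$
In the same way, for $|q|<w(t)$ there is $v$ with $t(x,z)v=z^qb+O(|z|^{|q|+1})$. The lowest homogeneous part of $f_{\ell,v}$ is then $z^{p+q}$. Every monomial of degree at most $w(s)+w(t)-2$ arises in this way, and functions whose lowest parts are distinct monomials are linearly independent.
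\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
Let $0<\lambda<\tau$. There are integers $\rho_0$ and $r_0$ such that, if $r\geqslant r_0$ and $c\leqslant\lambda r$, then for general $E\in\fY$ either $E$ or $E'$ contains an absorbing subsheaf of rank at most $\rho_0$.
\end{theorem}

\begin{proof}
Choose an integer $K\geqslant1$ with $\tau(1-\lambda/K)>\lambda$, and put $\rho_0:=\rho(K)$. Let $E\in\fY$ be very general, and suppose that both $I_s$ and $I_t$ have rank greater than $\rho_0$. For large $r$ define $u>0$ by
$$\frac{k\,u^D}{D!}=\Big(1-\frac{\lambda}{K}\Big)r-C(K)-D.$$
Proposition \ref{prop:long} gives $w(s),w(t)\geqslant u-K-D$. For large $r$, Proposition \ref{prop:conormal} then gives
$$\lambda r\geqslant c\geqslant\frac{(2u-2K-2D-1)^D}{D!}=\tau\Big(1-\frac{\lambda}{K}\Big)r+o(r).$$
The error term depends only on $g,k,K,\lambda$. This inequality is therefore false for $r\geqslant r_0$, with $r_0$ independent of $\fY$.

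By Lemma \ref{lem:Is}, $E$ or $E'$ contains an absorbing subsheaf of positive degree and rank at most $\rho_0$. This condition is closed on $\fY$, since the subsheaves in question are parametrized by closed subsets of finitely many relative Quot schemes. So it holds for general $E$.
\end{proof}

\section{The dimension of the base locus}

In this section, we count the parameters of the loci allowed by Theorem \ref{thm:structure}, and then verify that $\kappa<\tau$ outside the exceptional cases.

\subsection{Minimal absorbing bundles}

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item Every absorbing bundle contains a minimal absorbing subsheaf.
\item A minimal absorbing bundle $I$ has $\mu_{\min}(I)>0$ and $\rk I\leqslant\rho(\deg I)$.
\item The minimal absorbing bundles of degree $d$ with $\mu_{\max}<g-1$ form a stack $\fS_d$ of finite type.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Is}, every absorbing bundle contains an absorbing subsheaf of positive degree. Among these, take one of least rank, and then of least degree. It is minimal, which proves (1).

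If $I$ is minimal, then $I=I_s$, so $\mu_{\min}(I)>0$. In particular no subsheaf of $I$ has degree greater than $\deg I$. Proposition \ref{prop:dichotomy} with $K=\deg I$ gives (2).

By (2), the bundles in (3) form a bounded family. Being absorbing is a closed condition. An absorbing bundle fails to be minimal exactly when it has a proper absorbing subsheaf of positive degree, which is again a closed condition. Hence $\fS_d$ is locally closed in a stack of finite type.
\end{proof}

\subsection{Stable base points}

\begin{prop}\label{prop:induced}
Assume $\fS_d\neq\emptyset$. For large $r$, the stable bundles in $\Bun_r$ that contain a member of $\fS_d$ form a locus of codimension exactly $rd-\dim\fS_d$.
\end{prop}

\begin{proof}
Let $\fS$ be an irreducible component of $\fS_d$. Let $\fX$ be the stack of injections $I\hookrightarrow E$, with $I\in\fS$ and $E\in\Bun_r$ semistable. By Lemma \ref{lem:mod}, $I$ embeds in a semistable bundle of slope $g-1$ and the same rank, and we may add line bundles of degree $g-1$ to it. So for large $r$ every fibre of $\fX\to\fS$ is nonempty. By Lemma \ref{lem:emb}, $\fX$ is irreducible of dimension $r^2(g-1)-rd+\dim\fS$.

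It suffices to show that, at a general point of $\fX$, the bundle $E$ is stable and $I$ is its only subsheaf belonging to $\fS_d$. Below, $O(1)$ denotes a quantity bounded independently of $r$.

\textit{Stability.} Suppose that $E$ has a subbundle $E_1$ of slope $g-1$ and rank $f$, with $0<f<r$. Put $I_1:=I\cap E_1$ and $d_1:=\deg I_1$. The sheaf $I/I_1$ is a quotient of $I$ and embeds in the semistable bundle $E/E_1$. So its degree lies between $0$ and $(g-1)\rk I$, and the pairs $(I_1\subset I)$ vary in a family of dimension $O(1)$.

Given such a pair, the configuration is determined by an injection $I_1\hookrightarrow E_1$, followed by an injection of the pushout $(I\oplus E_1)/I_1$ into $E$. By Lemma \ref{lem:emb}, applied twice, the configurations have dimension at most
\begin{align*}
&\big(f^2(g-1)-fd_1\big)+\big(r^2(g-1)-r(d+f(g-1)-d_1)\big)+O(1)\\
&\qquad=\dim\fX-(r-f)\big(f(g-1)-d_1\big)+O(1).
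\end{align*}
Since $\mu_{\max}(I)<g-1$, we have $f(g-1)-d_1\geqslant1$. Also $d_1\leqslant d$. Considering the cases $f\leqslant r/2$ and $f\geqslant r/2$, we see that the subtracted product is at least $r/2-d$. So for large $r$ the general $E$ is stable.

\textit{Uniqueness.} Suppose that $E$ contains a second subsheaf $I_2\neq I$ belonging to $\fS_d$. By minimality $I_2\not\subset I$. Put $P:=I+I_2$. Then $P/I$ is a nonzero quotient of $I_2$, so it has positive degree by Lemma \ref{lem:S}(2). Therefore
$$\rk P\leqslant2\rho(d),\qquad d+1\leqslant\deg P\leqslant2(g-1)\rho(d).$$
The pairs $(I\subset P)$ with these bounds form a stack of dimension $O(1)$. By Lemma \ref{lem:emb}, the corresponding locus in $\fX$ has dimension at most $r^2(g-1)-r(d+1)+O(1)$. For large $r$ this is less than $\dim\fX$.
\end{proof}

Let $c^s(r)$ be the codimension in $U_r$ of the stable part of $B_r$.

\begin{corollary}\label{cor:stable}
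Let $0<\lambda<\tau$. For all large $r$,
$$\min\{d_*r-\delta_*,\ \lambda r\}\ \leqslant\ c^s(r)\ \leqslant\ d_*r-\delta_*.$$
\end{corollary}

\begin{proof}
On the stable locus, codimensions in $U_r$ and in $\Bun_r$ agree. The upper bound is Proposition \ref{prop:induced}.

Consider a component of the stable part of $B_r$ of codimension at most $\lambda r$. Apply Theorem \ref{thm:structure} and Lemma \ref{lem:S}(1). After replacing the component by its Serre dual if necessary, its general member contains a minimal absorbing subsheaf $I$ of rank at most $\rho_0$. For $r>\rho_0$, stability gives $I\in\fS_d$ with $d_*\leqslant d<(g-1)\rho_0$. By Lemma \ref{lem:emb}, the codimension is at least $rd-\dim\fS_d$. Only finitely many values of $d$ occur. For large $r$, this bound is strictly greater than $d_*r-\delta_*$ unless $d=d_*$.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm:formula}
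The inequalities of Theorem \ref{intro:order} hold for all $(C,k)$. If $\kappa<\tau$, then the conclusions of Theorem \ref{intro:main} hold.
\end{theorem}

\begin{proof}
A point of $B_r$ that is not stable has the form $E_1\oplus E_2$. Here $E_1$ is a stable absorbing bundle of rank $j$ with $r_*\leqslant j<r$, and $E_2\in U_{r-j}$ is arbitrary. The direct sum map has finite fibres and $\dim U_j=j^2(g-1)+1$. So for fixed $j$ these points form a locus of codimension
$$c_j(r):=2(g-1)j(r-j)+c^s(j)-1.$$
All points of $B_{r_*}$ are stable, so $c^s(r_*)=c_*$. We have
$$\codim B_r=\min\big\{c^s(r),\ c_{r_*}(r),\ \dots,\ c_{r-1}(r)\big\}.$$
By Corollary \ref{cor:stable}, this is at most the right hand side of \eqref{eq:main}, which is $\kappa r+O(1)$.

Let $0<\lambda<\tau$ and $\nu:=\min\{\kappa,\lambda\}$. By Corollary \ref{cor:stable} there is a constant $M$ with $c^s(j)\geqslant\nu j-M$ for all $j$. Since $\nu\leqslant2(g-1)r_*$, we obtain
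\begin{equation}\label{eq:cj}
c_j(r)\geqslant\nu r+(r-j)\big(2(g-1)j-\nu\big)-M-1\geqslant\nu r+2(r-j)(j-r_*)-M-1.
\end{equation}
Hence $\codim B_r\geqslant\nu r-M-1$. Letting $\lambda$ tend to $\tau$ proves Theorem \ref{intro:order}.

Now suppose that $\kappa<\tau$, and take $\kappa<\lambda<\tau$, so that $\nu=\kappa$. For $r_*<j<r$ we have $(r-j)(j-r_*)\geqslant r-r_*-1$. By \eqref{eq:cj}, these values of $j$ do not attain the minimum for large $r$. Neither do stable components of codimension greater than $\lambda r$. Corollary \ref{cor:stable} now gives \eqref{eq:main}. Its proof also shows that a stable component of maximal dimension has $d=d_*$, which gives the stated description.
\end{proof}

\subsection{Bounds for the slope}
We use the following three results. In (R) and (MS), $X$ is a smooth projective curve of genus $\gamma\geqslant2$.
\begin{enumerate}
\item[(R)] For every $p\geqslant1$ there is a semistable bundle $R_p$ on $X$ of rank $p^\gamma$ and slope $\gamma/p$, with $H^0(R_p\otimes\alpha)\neq0$ for all $\alpha\in\Pic^0(X)$ (Raynaud \cite{Ray}; see \cite[(2.3)]{Bea}).
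\item[(MS)] Every bundle of rank $k$ and degree $0$ on $X$ has a line subbundle of degree at least $-\gamma(k-1)/k$ (Mukai and Sakai \cite{MS}).
\item[(P)] On every curve of genus $g\geqslant2$, the system $|\cL|$ has a base point on $\SU_C(g+2)$ (Pauly \cite{Pa1}).
\end{enumerate}
The combination of (R) and (MS) to produce base points of higher level is due to Popa \cite{Po}. We apply it on an \'etale cover, so that it works for every $k$.

\begin{prop}\label{prop:examples}
The integers $d_*$ and $r_*$ are finite. If $(g,k)$ is not exceptional, then $\kappa<\tau$.
\end{prop}

\begin{proof}
Let $\varphi:X\to C$ be a connected cyclic \'etale cover of degree $n:=\lceil k/(g-1)\rceil$. Its genus is $\gamma=n(g-1)+1$. Put
$$m:=\Big\lfloor\frac{\gamma-1}{k}\Big\rfloor\geqslant1,\qquad p:=\Big\lfloor\frac{\gamma}{m}\Big\rfloor+1.$$
Then $\gamma/p<m$. Since $\gamma\leqslant k(m+1)$, we also have $p\leqslant\min\{2k+1,\gamma+1\}$.

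Let $M_0$ be a line bundle on $X$ of degree $\gamma-1-m=\lfloor\gamma(k-1)/k\rfloor$, and set
$$P:=\varphi_*(M_0\otimes R_p).$$
This bundle is semistable, because its pullback to $X$ is the sum of the Galois conjugates of $M_0\otimes R_p$. Its Euler characteristic is negative, so $\mu(P)<g-1$.

Let $F$ have rank $k$ and degree $0$. By (MS), $\varphi^*F^\vee\otimes M_0$ has a subsheaf $\alpha\in\Pic^0(X)$. Hence
$$\Hom(F,P)=H^0(X,\varphi^*F^\vee\otimes M_0\otimes R_p)\supset H^0(X,\alpha\otimes R_p)\neq0.$$
So $P$ is absorbing. By Lemma \ref{lem:mod}, $r_*$ is finite. A minimal absorbing subsheaf of $P$ shows that
$$d_*<(g-1)\rk P=(\gamma-1)p^\gamma.$$

For $k\geqslant2$ it is now enough to check that $N:=k(\gamma-1)p^\gamma\leqslant2^{k^2(g-1)+1}$. There are three cases.
\begin{enumerate}
\item Let $2\leqslant k\leqslant g-1$. Then $\gamma=g$ and $N\leqslant k(g-1)(2k+1)^g$. For $k=2$ we need $2(g-1)5^g\leqslant2^{4g-3}$. This reads $500\leqslant512$ when $g=3$, and follows by induction for larger $g$. For $k\geqslant3$, use $k(g-1)\leqslant(g-1)^2\leqslant2^g$ to get
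$$N\leqslant(4k+2)^g\leqslant(4k+2)^{2(g-1)}\leqslant2^{k^2(g-1)}.$$
\item Let $k\geqslant g\geqslant3$. Then $\gamma\leqslant k+g-1\leqslant2k-1$, so $N\leqslant k(2k)^{2k}\leqslant2^{2k^2+1}$. For $k=3$ the last inequality reads $139968\leqslant524288$. For $k\geqslant4$ it follows from $2k\leqslant2^{k-1}$.
\item Let $g=2$ and $k\geqslant4$. Then $N=k^2(k+2)^{k+1}$. For $k=4$ this is $124416<2^{17}$, and for $k=5$ it is $2941225<2^{26}$. For $k\geqslant6$ we have $k+2\leqslant2^{k-3}$, so $N\leqslant2^{k^2-9}$.
\end{enumerate}
For $k=1$, statement (P) gives $\kappa\leqslant2(g-1)(g+2)$. This is less than $\tau=2^g$ when $g\geqslant7$.
\end{proof}

Theorem \ref{thm:formula} and Proposition \ref{prop:examples} together prove Theorem \ref{intro:main}.

\begin{remark}
For $k=1$ we also have $\kappa\geqslant g$. Indeed, let $I$ be minimal absorbing of rank $\rho$, so that $I=I_s$. For general $z^{(1)},\dots,z^{(\rho)}\in\Omega$, the maps $s(z^{(i)})$ are generically independent. Their determinant is a nonzero section of a general degree $0$ twist of $\det I$, so $\deg I\geqslant g$. The inequality $2(g-1)r_*\geqslant g$ is clear.
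\end{remark}

\end{document}
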